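# When does a nonlinear system have a finite-dimensional observer?

Claude

*Autonomous unpublished manuscript*

## Abstract

A linear system has an asymptotic observer if and only if it is detectable. We show that this fails for nonlinear systems with inputs, and that its exponential version is true.

We give a polynomial system on $\mathbb R^4$ that is incrementally input/output-to-state stable but has no convergent observer of any finite dimension, even locally and without noise. In contrast, a globally Lipschitz system has a finite-dimensional, robust, globally exponentially convergent observer if and only if it is exponentially detectable. For smooth systems on compact sets, a Hölder gain from output to state suffices for convergence. This threshold is sharp in a family of systems that are observable in a fixed time for every input. Finally, exponential detectability makes the extended Kalman filter converge locally, but the observer dimension needed for global convergence is not bounded in terms of the state dimension.

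## 1. Introduction

Consider the system

$$\dot x=f(t,x,u),\qquad y=h(t,x,u),\qquad x\in\mathbb R^n. \tag{1}$$

Here $f,h$ are continuous, and the known input $u$ is measurable with values in a compact set $U$.

Krener [1] proved that the extended Kalman filter (EKF) converges locally for systems in a Lipschitz triangular form. Baras, Bensoussan and James [2] had proved this under a different, restrictive detectability condition. Behind both results is a more basic question: *for which systems can the state be recovered by any recursive filter with finitely many state variables?*

The best previous answers are of three kinds; see also the survey [3].

* **Necessary conditions.** Sontag and Wang [4] showed that a robust full-order observer can exist only if the system is incrementally input/output-to-state stable (i-IOSS). This is now the standard notion of nonlinear detectability. Necessity was extended to general estimators in [5, 6].

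* **Estimators that store their data.** In discrete time, full-information estimation is robustly stable under i-IOSS [7]. In continuous time, Schiller and Müller [8] proved robust stability of full-information estimation under an integral form of i-IOSS. They also proved exponential stability of moving-horizon estimation under exponential detectability. These continuous-time estimators store whole segments of $u$ and $y$, so their memory is infinite-dimensional.

* **Finite-dimensional observers under additional structure.** Examples of such structure are a triangular form [9, 10] or a suitable Riemannian metric [11]. Without inputs, backward distinguishability suffices on compact sets, by Andrieu and Praly [12]. In the extension to systems with inputs [13], the map that recovers $x$ depends in general on the past of $u$.

Classical nonexistence theorems in filtering, such as [14], concern the exact computation of conditional statistics. They do not exclude asymptotic observers.

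To my knowledge, it was not known whether i-IOSS, exponential detectability, or observability for every input implies the existence of a finite-dimensional observer. We answer these three questions: no, yes (for globally Lipschitz systems), and no.

## 2. Results

We use maximum norms unless stated otherwise. The symbol $\Delta$ denotes the difference between two solutions, and $C$ denotes constants that may change from line to line.

**Definition.** An *observer of dimension $N$* has a state $z(t)\in\mathbb R^N$, a fixed initial state, and rules

$$z(t)=Z_{s,t}\big(z(s),u|_{[s,t]},y|_{[s,t]}\big)\quad(s\le t),\qquad \hat x(t)=\Xi(t,z(t),y(t)),$$

defined for all data that the plant can produce. We assume only that $Z_{s,t}$ is continuous in $u\in L^\infty$ when its other arguments are fixed.

This class contains every forward complete differential equation with locally Lipschitz right side. It allows time-varying gains, continuous resets at prescribed times, unbounded $z$, and discontinuous read-outs $\Xi$. Section 3 explains why the negative results also cover sliding-mode observers. Some regularity is unavoidable, since otherwise one real number could encode the whole past.

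### Detectability is not sufficient

A time-invariant system is *i-IOSS* if there are $\beta\in\mathcal{KL}$ and $\gamma\in\mathcal K_\infty$ such that any two solutions satisfy

$$|\Delta x(t)|\le\beta(|\Delta x(0)|,t)+\gamma\big(\|\Delta u\|_{L^\infty[0,t]}+\|\Delta y\|_{L^\infty[0,t]}\big).$$

Consider the system with state $x=(a,b,p,q)$ and input $u\in[-2,2]^3$ given by

$$\begin{aligned}
\dot a&=-a^3+u_0\,q\,b, &\qquad \dot p&=-p^5+u_1,\\
\dot b&=-b^3+u_0\,p\,a, & \dot q&=-q^5+u_2,
\end{aligned}\qquad
y=\big(p,\ q,\ (p+q-1)a,\ (p^2+q^2-1)b\big). \tag{2}$$

**Theorem 1.** *System (2) is forward complete and i-IOSS on $\mathbb R^4$. However, for every observer of any finite dimension $N$ and every sufficiently small $\delta>0$, there are a $C^\infty$ input and a bounded trajectory with*

$$|x(0)-(0,0,1,0)|\le(N+2)\delta,\qquad \limsup_{t\to\infty}|\hat x(t)-x(t)|\ge\delta/2 .$$

Replacing $u_i$ by $2\sin u_i$ gives an analytic example with unconstrained inputs. Thus the converse of the Sontag–Wang theorem is false, even if one allows any dimension and asks for no robustness.

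### Exponential detectability is sufficient

Call (1) *Lipschitz* if $f$ and $h$ are globally $L$-Lipschitz in $x$, uniformly in $(t,u)$. Call it *exponentially detectable* if there are $T>0$ and $K\ge1$ such that any two solutions with the same input satisfy

$$|\Delta x(s+T)|\le\tfrac18|\Delta x(s)|+K\int_s^{s+T}|\Delta y|\,dt\qquad\text{for all }s\ge0. \tag{D}$$

By iteration, any constant in $(0,1)$ could replace $1/8$. For Lipschitz systems, the $L^2$ norm of $\Delta y$ gives the same notion, because

$$\|\Delta y\|_2^2\le\|\Delta y\|_1\|\Delta y\|_\infty\le Le^{LT}|\Delta x(s)|\,\|\Delta y\|_1 .$$

In particular, for Lipschitz systems on $\mathbb R^n$, the exponential detectability assumed in [8] implies (D).

For robustness we consider the perturbed plant $\dot x=f+w$, $y=h+v$, with unknown locally integrable $w,v$.

**Theorem 2.** *For a Lipschitz system the following are equivalent.*

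1. *The system is exponentially detectable.*
2. *Some causal estimator, of any kind, has the following property for some $C,\lambda>0$. Started at any time $s$ from any guess $\bar x$, it satisfies, for all $u,w,v$ and $t\ge s$,*
$$|\hat x(t)-x(t)|\le Ce^{-\lambda(t-s)}|\bar x-x(s)|+C\int_s^te^{-\lambda(t-\tau)}\big(|w|+|v|\big)\,d\tau. \tag{3}$$
3. *There is such an estimator of the form*
$$\dot z=F(t,z,u,y),\qquad z(s)=\iota\bar x,\qquad \hat x=\pi z,\qquad z\in\mathbb R^N,$$
*where $\iota,\pi$ are linear and $F$ is globally Lipschitz in $(z,y)$, uniformly in $(t,u)$.*

*One can take $N=2(n+1)\lceil 8Ke^{LT}\rceil^n+2$. This observer also satisfies (3) from any initial state, with $|z(s)-\iota x(s)|$ in place of $|\bar x-x(s)|$.*

The observer is explicit and uses no derivatives, coordinate changes or online optimization. For a time-invariant plant, $F$ depends on $t$ only through smooth periodic gains, so adding a clock makes it autonomous.

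### The threshold for smooth systems

**Theorem 3.** *Let (1) be smooth, Lipschitz, and periodic in or independent of $t$. Let $X\subset\mathbb R^n$ be compact. Suppose there are $T,K>0$ and an integer $m\ge1$ such that*

$$|\Delta x(s+T)|\le\tfrac18|\Delta x(s)|+K\Big(\int_s^{s+T}|\Delta y|_2^2\,dt\Big)^{1/m} \tag{H}$$

*for all $s\ge0$ and any two solutions with the same input that lie in $X$ at time $s$. Here $|\cdot|_2$ is the Euclidean norm. Then some finite-dimensional observer satisfies $|\hat x(t)-x(t)|\le C2^{-t/T}$ along every trajectory that stays in $X$. It is a differential equation with continuous resets at the times $kT$.*

Now let $\psi\in C^\infty(\mathbb R)$ have bounded derivative, with $\psi(0)=0$ and $\psi'>0$ away from $0$. Section 6 defines a smooth, time-periodic, Lipschitz, control-affine system $\Sigma_\psi$ on $\mathbb R^3$ with one input. Put $X=[-3,3]^3$.

**Theorem 4.**

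* (a) *For every input, the state of $\Sigma_\psi$ is determined by the input and output on any time interval of length $9$.*
* (b) *Some finite-dimensional observer converges along all trajectories that stay in $X$ if and only if some derivative of $\psi$ at $0$ is nonzero.*
* (c) *For $\psi(c)=\varepsilon c$ with $\varepsilon>0$, the system is exponentially detectable. For each $N$, if $\varepsilon$ is small enough, no observer of dimension $N$ converges along all trajectories that stay in $X$.*

Part (b) shows that the power in (H) cannot be replaced by a general modulus of continuity. Part (c) shows that no observer design whose dimension depends only on the dimensions of the plant converges globally for all exponentially detectable systems. This includes the EKF with any tuning. Locally, the EKF does converge under (D), as we show in Section 7.

## 3. A topological lemma

We use Lebesgue's covering theorem [15]. It states that if finitely many open sets cover $[-1,1]^{N+1}$ and none meets two opposite faces, then some point lies in at least $N+2$ of them. The following consequence is well known.

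**Lemma 5.** *Every continuous map $Z:[-1,1]^{N+1}\to\mathbb R^N$ is constant on some compact connected set $\Gamma$ that meets two opposite faces.*

*Proof.* Cover the image of $Z$ by finitely many open sets of diameter less than $1/j$, with no point in more than $N+1$ of them. The connected components of their preimages form an open cover of the cube with the same multiplicity bound. Apply Lebesgue's theorem to a finite subcover: some component meets two opposite faces.

Its closure $\Gamma_j$ is compact and connected, and $\operatorname{diam}Z(\Gamma_j)\le1/j$. Pass to a subsequence along which the pair of faces is fixed and $\Gamma_j$ converges in the Hausdorff metric. The limit has the required properties. ∎

Our negative results use the continuity of the observer only through this lemma.

**Remark (sliding modes).** Consider an observer $\dot z\in F(t,z,u,y)$. Assume $F$ is upper semicontinuous, has nonempty compact convex values, and grows at most linearly in $z$, locally uniformly in the other variables. By Cellina's theorem [16], there are locally Lipschitz functions $F_j$ whose graphs lie within $1/j$ of the graph of $F$.

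Given a continuous family of inputs $u_\theta$, apply Lemma 5 to the end-point map of each $F_j$ and pass to the limit, using the convergence theorem for inclusions [16]. We obtain a point $z^*$ and a set $\Gamma$ as in the lemma such that, for each $\theta\in\Gamma$, some solution of the inclusion ends at $z^*$. The proofs below then produce a solution of the inclusion whose estimate does not converge.

## 4. Proof of Theorem 1

### 4.1 The system is i-IOSS

**Step 1: bounds independent of the initial state.** We have $\frac{d}{dt}|p|\le-|p|^5+2$, and likewise for $q$. Comparison with the supersolution $2(1+t^{-1/4})$ gives

$$|p(t)|,\ |q(t)|\le2(1+t^{-1/4}).$$

Hence $R=\max(|a|,|b|)$ satisfies $\dot R\le-R^3+4(1+t^{-1/4})R$. For large $C$, the function $C(1+t^{-1/2})$ is a supersolution. So all solutions exist for all $t\geq0$ and satisfy

$$|x(t)|\le C(1+t^{-1/2}). \tag{4}$$

Let $D$ be the $\ell^1$ norm of $\Delta x$. The cubic and quintic terms are monotone and do not increase $D$. The bounds above therefore give

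$$\dot D\le C(1+t^{-3/4})(D+|\Delta u|).$$

The coefficient is integrable at $0$. Write $d=\|\Delta u\|_{L^\infty[0,t]}+\|\Delta y\|_{L^\infty[0,t]}$. By Gronwall's inequality,

$$|\Delta x(t)|\le Ce^{Ct}\big(|\Delta x(0)|+d\big). \tag{5}$$

**Step 2: two solutions on $(-\infty,0]$ with the same input and output coincide.** They have the same $(p,q)$. Put $\tilde a=\Delta a$ and $\tilde b=\Delta b$. Then

$$\dot{\tilde a}=-A\tilde a+u_0q\tilde b,\qquad \dot{\tilde b}=-B\tilde b+u_0p\tilde a,$$

where $A=a^2+aa'+a'^2\ge\tilde a^2/4$, the prime denoting the second solution. Similarly $B\ge\tilde b^2/4$.

Suppose the solutions differ. Since these equations are linear, $(\tilde a,\tilde b)$ never vanishes. Equality of the outputs gives

$$\tilde a\tilde b\ne0\ \Longrightarrow\ p+q=1=p^2+q^2\ \Longrightarrow\ (p,q)\in\{(1,0),(0,1)\}. \tag{6}$$

Therefore the sets

$$E_1=\{t:\tilde a\ne0,\ q\tilde b=0\},\qquad E_2=\{t:\tilde b\ne0,\ p\tilde a=0\}$$

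partition $(-\infty,0]$.

We claim that $E_1$ is relatively open. Let $t_0\in E_1$, and let $I$ be a relatively open interval containing $t_0$ on which $\tilde a\ne0$. Suppose $I$ contains a point $t_1\in E_2$. Let $J$ be the component of $I\cap\{\tilde b\ne0\}$ containing $t_1$. By (6) and continuity, $(p,q)=(0,1)$ on $J$. Thus $\dot{\tilde b}=-B\tilde b$ on $J$, and $\tilde b$ cannot vanish at an endpoint of $J$. Hence $J=I$ and $t_0\in E_2$, a contradiction.

By symmetry $E_2$ is open too. So one of the two sets, say $E_1$, is the whole half-line. Then

$$\frac d{dt}\tilde a^{-2}=2A\tilde a^{-2}\ge\tfrac12\quad\text{on }(-\infty,0].$$

This is impossible for a positive function.

**Step 3: uniformity.** Let $\omega_0(s)$ be the supremum of $|\Delta x(t)|$ over all pairs of solutions and all times $t\ge1/s$ for which $d\le s$. This function is nondecreasing, and it is finite by (4). We claim that $\omega_0(s)\to0$ as $s\to0$.

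Otherwise there are pairs with $t_j\to\infty$, $d_j\to0$ and $|\Delta x(t_j)|\ge\epsilon>0$. Shift $t_j$ to $0$. By (4), the solutions are uniformly bounded and uniformly Lipschitz on $[1-t_j,0]$. Along a subsequence the states converge locally uniformly, and the two inputs converge weak-$*$ on bounded intervals to a common limit. Since (2) is affine in $u$, the limits are solutions on $(-\infty,0]$. They have the same input and output and differ at time $0$. This contradicts Step 2.

Choose $\omega\in\mathcal K_\infty$ with $\omega\ge\omega_0$. Then

$$|\Delta x(t)|\le\omega(1/t)+\omega(d). \tag{7}$$

The function $s\mapsto\sup_{t>0}\min\{Ce^{Ct}s,\omega(1/t)\}$ is finite, nondecreasing, and tends to $0$ with $s$. Bound it by some $\sigma\in\mathcal K_\infty$. Combining (5) and (7) gives

$$|\Delta x(t)|\le\min\{\sigma(|\Delta x(0)|),\,\omega(1/t)\}+\sigma(d)+\omega(d).$$

The first term is bounded by a $\mathcal{KL}$ function, so the system is i-IOSS.

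By (7), any estimator that returns the endpoint of a trajectory consistent with all past data converges. The obstruction below is therefore only one of memory.

### 4.2 Writing a function of $a$ into $b$

The idea is as follows. While the output reveals nothing, the input adds a function $g(a)$ to $b$. Only afterwards is $a$ revealed. To know $b$, the observer must have remembered $g$ at every possible value of $a$. This is a continuous analogue of the index problem in one-way communication complexity [17].

When $(p,q)=(1,0)$, the variables $(a,b)$ obey

$$\dot a=-a^3,\qquad\dot b=-b^3+va, \tag{8}$$

with $v=u_0$. For the moment we put no bound on $v$. Call a family of controls *regular* if it has the form $v_\theta=\sum_j\lambda_j(\theta)\chi_j$. Here the sum is finite, the $\lambda_j$ are continuous, and $\chi_j\in C_c^\infty(0,T)$ with $T$ independent of $\theta$.

**Lemma 6.** *For every integer $M\geq1$ there is a regular family $v_\theta$, $\theta\in[-1,1]^M$, with the following property. For all $i\in\{1,\dots,M\}$ and $b_0\in[0,M]$, the solution of (8) starting at $(i,b_0)$ satisfies*

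$$|b(T)-b_0-(M+2)\theta_i|\le1 .$$

*Proof.* We use the saturation method of Jurdjevic and Kupka [18], keeping track of parameters. Let $\mathcal G$ consist of the parametrized maps of $\mathbb R^2$ that are limits of end-point maps of regular families, locally uniformly in the parameter and the initial point. The class $\mathcal G$ is closed under composition, continuous changes of parameter, and locally uniform limits. It contains the free flow $D_\tau$, which acts on each coordinate by $s\mapsto s(1+2\tau s^2)^{-1/2}$.

For a polynomial $g$, put $S_g(a,b)=(a,b+g(a))$. Take $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$. As $\tau\to0$, the controls $\theta\tau^{-1}\chi(t/\tau)$ on $[0,\tau]$ show that $(S_{\theta a})_{\theta\in\mathbb R}\in\mathcal G$.

Suppose $(S_{\theta g})_\theta\in\mathcal G$, and put $\lambda=-(\theta/\tau)^{1/3}$. We claim that, locally uniformly in $(\theta,a,b)$,

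$$S_{-\lambda g}\circ D_\tau\circ S_{\lambda g}=S_{\theta g^3}+O(\tau^{1/3}).$$

Indeed, the first shear sends $b$ to $b_1=b+\lambda g(a)=O(\tau^{-1/3})$. The flow sends $a$ to $a+O(\tau)$, and it sends $b_1$ to

$$b_1-\tau b_1^3+O(\tau^2|b_1|^5)=b_1+\theta g(a)^3+O(\tau^{1/3}).$$

The last shear subtracts $\lambda g(a)+O(\tau^{2/3})$. This proves the claim, so $(S_{\theta g^3})_\theta\in\mathcal G$.

By induction and composition, $(S_{g_\theta})_\theta\in\mathcal G$ for every continuous family $g_\theta$ in the span of $a,a^3,a^9,\dots,a^{3^{M-1}}$. By Descartes' rule of signs, a nonzero element of this span has at most $M-1$ positive roots. We can therefore interpolate $g_\theta(i)=(M+2)\theta_i$ for $i=1,\dots,M$, linearly in $\theta$. A sufficiently close approximation of $S_{g_\theta}$ gives the lemma. ∎

### 4.3 No observer converges

Fix an observer of dimension $N$. Put $M=N+2$ and take $v_\theta$ from Lemma 6. Let $\delta>0$ be so small that

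$$\delta^2\sup_{\theta,t}|v_\theta(t)|\le2,\qquad\frac{M+1}{\sqrt{1+4\delta^2(M+1)^2}}\ge M. \tag{9}$$

If $(a,b)(t)$ solves (8) with control $v(t)$, then $\delta\,(a,b)(\delta^2t)$ solves it with control $\delta^2v(\delta^2t)$.

Put $t_k=k(T/\delta^2+2)$. A *history* at time $t_k$ is an initial plant state together with an input on $[0,t_k]$. We construct $M$ histories at each time $t_k$ with the following property.

> All $M$ histories give the same observer state at time $t_k$. There is $r_k\in[0,M]$ such that the $i$-th history gives the plant state $(\delta i,\delta r_k,1,0)$ if $k$ is even, and $(\delta r_k,\delta i,0,1)$ if $k$ is odd.

For $k=0$, take the initial states $(\delta i,0,1,0)$. Suppose the property holds for an even $k$.

*Discard one history.* All $M$ histories give the same output at $t_k$, hence the same estimate $\hat a(t_k)$. There is an index $i_0$ such that $|\hat a(t_k)-\delta i|\ge\delta/2$ for all $i\ne i_0$.

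*Write.* For a time $T/\delta^2$, apply

$$u=\big(\delta^2v_\theta(\delta^2(t-t_k)),\,1,\,0\big),\qquad \theta_{i_0}=0.$$

Then $(p,q)$ stays at $(1,0)$, and the output is $(1,0,0,0)$ for every history and every $\theta$. So the final observer state does not depend on the history, and it is a continuous function of the $N+1$ free coordinates of $\theta$.

By Lemma 5, this function is constant on a connected set $\Gamma$ that meets the faces $\theta_i=-1$ and $\theta_i=1$ for some $i\ne i_0$. Commit to the $i$-th history, and let $\theta$ range over $\Gamma$.

*Switch.* For $2$ time units, put $u_0=0$ and move $(p,q)$ from $(1,0)$ to $(0,1)$ along the quarter circle. Use a smooth parametrization of speed at most $1$ that is stationary near both ends. The inputs $u_1=\dot p+p^5$ and $u_2=\dot q+q^5$ then lie in $[-2,2]$.

During this motion the output is $(p,q,(p+q-1)a,0)$. It does not depend on $\theta$, because $\dot a=-a^3$ throughout $[t_k,t_{k+1}]$. Hence all $\theta\in\Gamma$ give the same observer state at $t_{k+1}$, and the same value $r_{k+1}=a(t_{k+1})/\delta\in[0,M]$.

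By Lemma 6 and (9), $b(t_{k+1})/\delta$ is negative when $\theta_i=-1$ and is at least $M$ when $\theta_i=1$. Since $\Gamma$ is connected, this quantity takes each of the values $1,\dots,M$ on $\Gamma$. Choosing one $\theta$ for each value gives the $M$ histories at time $t_{k+1}$.

For odd $k$, exchange the roles of $(a,p)$ and $(b,q)$, and switch back along the segment $p+q=1$. On this segment the output does not involve $a$, so the same argument applies.

Each committed history extends the previous one. Their union is a single trajectory with a smooth input, and its estimation error is at least $\delta/2$ at every $t_k$. It is bounded by (4) and continuity. ∎

## 5. Construction of observers

We run copies of the model from a grid of adjustable size. Zooming grids come from quantized control and estimation [19, 20], and the selection of a model by its output residual from supervisory observers [21]. Here each copy carries an error bound. The bounds are combined by a minimum formula like that in McShane's Lipschitz extension theorem. This makes the update globally Lipschitz, which allows us to remove the resets.

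### 5.1 One step

Fix $B\ge1$. Divide $[-1,1]^n$ into $M=\lceil8B\rceil^n$ equal cubes with centres $e_1,\dots,e_M$. Write $\mathbf 1=(1,\dots,1)$. Minima of vectors are taken coordinatewise.

**Lemma 7.** *Let $x,x^+,c\in\mathbb R^n$ and $r\ge0$, and put $\xi_i=c+re_i$. Suppose $\xi_i^+\in\mathbb R^n$ and $\rho_i\in\mathbb R$ satisfy*

$$|\xi_i^+-x^+|\le\tfrac18|\xi_i-x|+\rho_i,\qquad0\le\rho_i\le B|\xi_i-x|. \tag{10}$$

*Define*

$$c^+=\min_i(\xi_i^++\rho_i\mathbf 1),\qquad r^+=\tfrac14|r|+2\min_i|\rho_i|. \tag{11}$$

*Then $V(c,r,x)=r+8B(|c-x|-r)_+$ satisfies $V(c^+,r^+,x^+)\le\frac12V(c,r,x)$. Moreover $|\xi_i-x|\le2V(c,r,x)$ for all $i$.*

*Proof.* Put $d=(|c-x|-r)_+$. Every $i$ satisfies $|\xi_i-x|\le2r+d\le2V$, and some $i$ satisfies $|\xi_i-x|\le d+r/(8B)$. Hence

$$r^+\le r/2+2Bd.$$

Put $\epsilon=r/4+d/8$. By (10), each coordinate of $\xi_i^++\rho_i\mathbf 1-x^+$ lies in $[-\epsilon,\epsilon+2\rho_i]$. Therefore

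$$|c^+-x^+|\le\epsilon+2\min_i\rho_i=r^++d/8 .$$

It follows that $V(c^+,r^+,x^+)\le r/2+3Bd\le V/2$. ∎

### 5.2 Proof of Theorem 2

Statement 3 implies statement 2 trivially.

That 2 implies 1 is the argument of [4]. Let $x,x'$ be unperturbed solutions with the same input. Give the estimator the guess $x'(s)$ and the output $y'$. Applying (3) to $x'$ shows that $\hat x=x'$. The same data arise from $x$ with $w=0$ and $v=y'-y$. Applying (3) to $x$ gives (D) for large $T$.

Now assume (D), and put $B=Ke^{LT}$.

**The observer.** A *bank* is a vector $\mathsf z=(\xi_1,\dots,\xi_M,\rho_1,\dots,\rho_M,r)$. Its free dynamics $\dot{\mathsf z}=F_0(t,\mathsf z,u,y)$ are

$$\dot\xi_i=f(t,\xi_i,u),\qquad\dot\rho_i=K|y-h(t,\xi_i,u)|,\qquad\dot r=0 .$$

The reset map $\mathcal R$ computes $c^+,r^+$ by (11) from the current entries of the bank. It returns the bank with entries $\xi_i=c^++r^+e_i$, $\rho_i=0$ and $r=r^+$.

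Put $\jmath x=(x,\dots,x,0,\dots,0)$. The map $\mathcal R$ is globally Lipschitz and satisfies

$$\mathcal R(0)=0,\qquad\mathcal R(\mathsf z+\jmath x)=\mathcal R(\mathsf z)+\jmath x. \tag{12}$$

Let $0<\ell<\min(1,T)$. Choose a smooth $2T$-periodic function $g\ge0$, supported in $[0,\ell]$ modulo $2T$, with $\int_0^\ell g=\log(1/\ell)$. The observer consists of two banks that load each other in turn:

$$\begin{aligned}
\dot{\mathsf z}^0&=F_0(t,\mathsf z^0,u,y)+g(t)\big(\mathcal R(\mathsf z^1)-\mathsf z^0\big),\\
\dot{\mathsf z}^1&=F_0(t,\mathsf z^1,u,y)+g(t-T)\big(\mathcal R(\mathsf z^0)-\mathsf z^1\big).
\end{aligned} \tag{13}$$

Put $z=(\mathsf z^0,\mathsf z^1)$ and $\iota x=(\jmath x,\jmath x)$. Let $\hat x$ be the entry $\xi_1$ of $\mathsf z^0$. The right side of (13) is globally Lipschitz in $(z,y)$. We show that the observer works when $\ell$ is small.

**Step 1: exact resets, without noise.** Let $w=v=0$. Under the free dynamics, the error $\zeta=\mathsf z-\jmath x(t)$ obeys $\dot\zeta=G(t,\zeta)$, where $G$ is $KL$-Lipschitz in $\zeta$ and $G(t,0)=0$. By (12), a reset acts on errors by $\zeta\mapsto\mathcal R\zeta$.

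Let $\mathcal P_k$ be $\mathcal R$ followed by the free error flow over $[kT,(k+1)T]$. The maps $\mathcal P_k$ are uniformly Lipschitz.

After a reset, the bank is a grid as in Lemma 7, with $V\le C|\zeta|$. After a further time $T$ of free motion, (10) holds. Its first inequality is (D), and its second follows from Gronwall's inequality. So each later reset halves $V$, and

$$|\mathcal P_{k+m-1}\circ\dots\circ\mathcal P_k(\zeta)|\le C2^{-m}|\zeta|\qquad\text{for all }k,m,\zeta. \tag{14}$$

**Step 2: the differential equation, without noise.** In this step all constants are independent of $\ell$. On $[kT,(k+1)T]$, one bank (the source) moves freely while the other (the target) is loaded. Let $\omega_k$ be the error of the source at time $kT$, and put $E_k=|z(kT)-\iota x(kT)|$.

Write $g_k$ for the active gain, and put $\Lambda(s,t)=\exp(-\int_s^tg_k)$. By (12), the error $\zeta$ of the target satisfies

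$$\zeta(t)=\Lambda(kT,t)\zeta(kT)+\int_{kT}^t\Lambda(s,t)g_k(s)\,\mathcal R\big(\zeta^{\rm source}(s)\big)\,ds+\int_{kT}^t\Lambda(s,t)G(s,\zeta(s))\,ds .$$

The weights in the first two terms are nonnegative and sum to $1$. Gronwall's inequality therefore gives $|\zeta(t)|\le CE_k$ on the whole interval. In particular $E_{k+1}\le CE_k$.

Next, $\Lambda(kT,kT+\ell)=\ell$, and $\zeta^{\rm source}=\omega_k+O(\ell E_k)$ on $[kT,kT+\ell]$. Thus

$$\zeta(kT+\ell)=\mathcal R\omega_k+O(\ell E_k).$$

After this time the target moves freely, and it is the source on the next interval. Hence

$$\omega_{k+1}=\mathcal P_k\omega_k+O(\ell E_k),\qquad E_{k+1}\le|\omega_{k+1}|+C|\omega_k| .$$

Iterating $m$ times and using (14), we obtain

$$E_{k+m}\le(C2^{-m}+C_m\ell)E_k .$$

Fix first $m$ and then $\ell$ so that $E_{k+m}\le E_k/2$.

**Step 3: noise.** On $[kT,(k+m)T]$, compare the perturbed plant and its observer with the unperturbed pair that has the same state at time $kT$. The joint system is globally Lipschitz in $(x,z,w,v)$. By Gronwall's inequality,

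$$E_{k+m}\le\tfrac12E_k+C\int_{kT}^{(k+m)T}(|w|+|v|)\,dt .$$

Without noise, $z=\iota x$ solves (13). So whenever $0\le t-s\le mT$, Gronwall's inequality also gives

$$|z(t)-\iota x(t)|\le C|z(s)-\iota x(s)|+C\int_s^t(|w|+|v|)\,d\tau .$$

Iterate the first estimate, and use the second on the incomplete intervals at both ends. This gives (3) from any initial state, with $\lambda=(\log2)/(mT)$. ∎

### 5.3 Proof of Theorem 3

We use one bank, with exact resets (11) at the times $kT$, and a different choice of $\rho_i$. Choose $r_0$ with $X\subset\{|x|\le r_0\}$, and start from $c=0$, $r=r_0$. As long as $V\le r_0$, all grid points lie in the cube $Q=\{|\xi|\le3r_0\}$.

Fix an interval $[kT,(k+1)T]$, and let $x\in X$ be the true state at its start. Let $\phi_t(\xi)$ be the solution that equals $\xi$ at time $kT$. Put

$$\Phi(\xi)=\phi_{(k+1)T}(\xi),\qquad J(\xi)=K^m\int_{kT}^{(k+1)T}\big|y-h(t,\phi_t(\xi),u)\big|_2^2\,dt .$$

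Let $J_i$ be the Taylor polynomial of $J$ of degree $m-1$ at the grid point $\xi_i$. Its coefficients, and $\Phi(\xi_i)$, are computed by a finite system of differential equations driven by $(u,y)$. This system consists of the model, its variational equations up to order $m-1$, and one integrator for each coefficient.

By smoothness and compactness there is a constant $A$, independent of $k$, the input, the trajectory and the grid, such that $\Phi$ is $A$-Lipschitz and

$$|J(\xi)-J_i(\xi)|\le A^m|\xi-\xi_i|^m\qquad(\xi,\xi_i\in Q).$$

Consequently $\big|J(\xi)^{1/m}-|J_i(\xi)|^{1/m}\big|\le A|\xi-\xi_i|$. Define

$$\rho_i=\min_{\xi\in X}\Big\{(2A+1)|\xi-\xi_i|+|J_i(\xi)|^{1/m}\Big\}.$$

This is a continuous function of $\xi_i$ and the coefficients of $J_i$, all of which the observer stores.

For every $\xi\in X$, hypothesis (H) gives

$$\begin{aligned}
|\Phi(\xi_i)-\Phi(x)|&\le A|\xi_i-\xi|+\tfrac18|\xi-x|+J(\xi)^{1/m}\\
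&\le\tfrac18|\xi_i-x|+(2A+1)|\xi-\xi_i|+|J_i(\xi)|^{1/m}.
\end{aligned}$$

Minimizing over $\xi$ gives the first inequality of (10), with $\xi_i^+=\Phi(\xi_i)$ and $x^+=\Phi(x)$. Since $J(x)=0$, the choice $\xi=x$ gives $\rho_i\le(3A+1)|\xi_i-x|$.

So Lemma 7 applies with $B=3A+1$. By induction, $V\le2^{-k}r_0$ at time $kT$. The estimate $\hat x(t)=\phi_t(\xi_1)$ then has the stated accuracy. ∎

## 6. Proof of Theorem 4

### 6.1 The system $\Sigma_\psi$

Choose nonnegative smooth functions $\chi,\chi_0,\chi_1,\dots$, each with integral $1$ and support in $[1/4,3/4]$. Let the $\chi_j$ be supported in pairwise disjoint intervals $I_j$. Choose $\sigma\in C_c^\infty(\mathbb R)$ with $\sigma(s)=s$ for $|s|\le1$. Put

$$\kappa(\tau,s)=\sum_{j\ge0}\epsilon_j\,\chi_j(\tau)\,\sigma(s)^j,$$

where $\epsilon_j\in(0,1]$ is so small that the $j$-th term has $C^j$ norm at most $2^{-j-1}$. Then $\kappa$ is smooth with bounded derivatives, and $|\kappa|\le1$.

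The state of $\Sigma_\psi$ is $(a,b,c)$, and its input is $u\in[-1,1]$. Each period of length $4$ is divided into four unit slots. With $\tau=t-\lfloor t\rfloor$, the equations are as follows. Derivatives not listed are zero.

| Slot $\lfloor t\rfloor \bmod 4$ | Dynamics | Output |
|---|---|---|
| 0 and 1 | $\dot a=u\,\kappa(\tau,c)$ | $y=0$ |
| 2 | $\dot b=u\,\kappa(\tau,a)+\chi(\tau)\psi(c)$ | $y=0$ |
| 3 | $\dot c=(\log3)\,\chi(\tau)(c+u)$ | $y=\chi(\tau)(a,b)$ |

### 6.2 The positive statements

Every interval $[s,s+9]$ contains two consecutive complete slots of type 3. In each of them, $(a,b)$ is constant and equals the integral of $y$ over the slot.

Let $t_*$ be the start of the second one. Between the two slots, $b$ increases by

$$\psi(c(t_*))+\int_0^1u\,\kappa(\tau,a(t_*))\,d\tau,$$

where the integral is over the intervening slot 2. So two solutions with the same input satisfy

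$$\big(|\Delta a|+|\Delta b|+|\Delta\psi(c)|\big)(t_*)\le C\int_s^{s+9}|\Delta y|\,dt. \tag{15}$$

Since $\psi$ is injective, this proves (a). For $\psi(c)=\varepsilon c$, it also gives (D), by Gronwall's inequality on $[t_*,s+9]$.

Suppose $\psi$ vanishes to finite order $k$ at $0$. On any bounded interval, $\psi'(c)\ge|c|^{k-1}/C$, and hence $|\Delta c|^k\le C|\Delta\psi(c)|$. Then (15) gives (H) on $X$ with $T=9$ and $m=2k$. Theorem 3 provides the observer in (b).

### 6.3 The negative statements

The rest of Theorem 4 follows from the next proposition. If all derivatives of $\psi$ vanish at $0$, its hypothesis holds for every $N$ with $\delta$ small. If $\psi(c)=\varepsilon c$, it holds with $\delta=1$ whenever $\varepsilon\le\nu_N$.

**Proposition 8.** *For each $N\ge1$ there is $\nu_N>0$, independent of $\psi$, with the following property. Suppose that for some $\delta\in(0,1]$,*

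$$\sup_{|c|\le\delta}|\psi(c)|\le\nu_N\delta^{N^2}.$$

*Then every observer of dimension $N$ fails to converge along some trajectory that stays in $X$.*

*Proof.* We begin with three facts about real polynomials of degree at most $N$. Write $\|P\|$ for the largest modulus of a coefficient of $P$. Put

$$\mu=\tfrac12\min_{j\le N}\epsilon_j,\qquad\ell=(16(N+1))^{-2},\qquad\eta=\mu\,(1+4/\ell)^{-N}\delta^N .$$

*(i) Writing.* Let $P(s)=\sum_{j\le N} P_js^j$ with $\|P\|\le2\mu$. The input equal to $P_j/\epsilon_j$ on $I_j$ for $j\le N$, and to $0$ elsewhere, is admissible and linear in $P$. It gives $\int_0^1u\,\kappa(\tau,s)\,d\tau=P(s)$ for $|s|\le1$. We say that this input *writes* $P$.

*(ii) A lower bound.* Outside at most $N$ open intervals of length $\ell$,

$$|P(s)|\ge(1+4/\ell)^{-N}\|P\|\qquad(|s|\le1).$$

To see this, factor $P=A\prod(s-r_j)$ over $\mathbb C$, and centre the intervals at the points $\operatorname{Re}r_j$. Then $\|P\|\le|A|\prod(1+|r_j|)$. Outside the intervals, $1+|r_j|\le2+|s-r_j|\le(1+4/\ell)|s-r_j|$.

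*(iii) Interpolation.* The Lagrange basis for the nodes $\alpha_i=i\eta/N$, $0\le i\le N$, has coefficients bounded by $C_N\eta^{-N}$. So there is $\nu_N\in(0,1]$ with the following property. Put $\zeta=\nu_N\delta^{N^2}$. For every $\vartheta\in[-1,1]^{N+1}$, the polynomial $R_\vartheta$ with $R_\vartheta(\alpha_i)=\zeta\vartheta_i$ satisfies $\|R_\vartheta\|\le\mu$.

**The inductive statement.** All trajectories start at a point $(0,0,c_0)$ with $|c_0|\le\delta$. At time $4k$ we keep a set $S_k$ of surviving values $c_0$, each with its own input on $[0,4k]$. We require the following at that time.

* All survivors give the same observer state, the same value $a=a_k\in[-\eta,\eta]$, and $b=0$.
* There is an affine bijection $A_k$ of $\mathbb R$ with $c/\delta=A_k(c_0)$ for all survivors.
* The set $A_k(S_k)$ is $[-1,1]$ minus finitely many open intervals, called *holes*. Their total *weight* $\sum|I|^{1/2}$ is at most $1/2$.

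The holes have total length at most $1/4$, so $S_k$ is nonempty and compact. This use of a weight is borrowed from the potential method for Schmidt-type games. We start with $S_0=[-\delta,\delta]$ and carry out one period.

**Avoid the estimate.** All survivors share the estimate $\hat c(4k)$. Add a hole of length $\ell$ centred at $\hat c(4k)/\delta$.

**Slot 0.** Write $P_\theta(s)=\mu\sum_{j=0}^N\theta_js^j$, where $\theta\in[-1,1]^{N+1}$. The output is zero. By Lemma 5, the resulting observer state is constant on a connected set $\Gamma$ containing points $\theta',\theta''$ on opposite faces. Put

$$\bar P=\tfrac12(P_{\theta'}+P_{\theta''}),\qquad D=\tfrac12(P_{\theta'}-P_{\theta''}).$$

The polynomial $s\mapsto D(\delta s)$ has a coefficient of modulus at least $\mu\delta^N$. By (ii), after adding at most $N$ more holes of length $\ell$, every survivor satisfies $|D(c)|\ge\eta$.

**Slot 1.** Write $-\bar P-a_k$. This is allowed because $\eta\le\mu$. The observer state remains the same for all survivors and all $\theta\in\Gamma$, and now

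$$a=P_\theta(c)-\bar P(c).$$

At $\theta'$ and $\theta''$ this equals $D(c)$ and $-D(c)$. Since $\Gamma$ is connected, each survivor can be given any value $a\in[-\eta,\eta]$ by a suitable choice of $\theta\in\Gamma$.

**Slot 2.** Write $R_\vartheta$. The output is again zero. By Lemma 5, the resulting observer state is constant on a connected set $\Gamma'$ on which some coordinate $\vartheta_i$ takes every value in $[-1,1]$. Neither $\Gamma'$ nor $i$ depends on the survivor or on $\theta\in\Gamma$.

For each survivor, now choose $\theta\in\Gamma$ so that $a=\alpha_i$. Choose $\vartheta\in\Gamma'$ so that $\zeta\vartheta_i=-\psi(c)$, which is possible because $|\psi(c)|\le\zeta$. At the end of slot 2, every survivor has

$$a=\alpha_i,\qquad b=R_\vartheta(\alpha_i)+\psi(c)=0,$$

and all survivors have the same observer state.

**Slot 3.** The holes now have total weight at most $\frac12+(N+1)\sqrt\ell=\frac9{16}$. Each hole is shorter than $2/3$, so it meets at most one of the intervals $[-1,-\frac13]$ and $[\frac13,1]$. Keep one of these intervals for which the holes meeting it have total weight at most $9/32$, and discard all survivors outside it.

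A constant input in slot 3 sends $c$ to $3c+2u$. With the appropriate choice $u=\pm\delta$, the kept interval is mapped onto $[-1,1]$ in the variable $c/\delta$. The images of its holes have total weight at most $9\sqrt3/32<1/2$.

In this slot all survivors have the same input and the same output $\chi(\tau)(\alpha_i,0)$. So they still have the same observer state. This completes the induction, with $a_{k+1}=\alpha_i$.

**Conclusion.** The sets $S_k$ are nested, nonempty and compact, so some $c_0$ survives forever. Its inputs extend one another and define a single trajectory. Along it,

$$|\hat c(4k)-c(4k)|\ge\delta\ell/2\qquad\text{for every }k.$$

The trajectory stays in $X$. Indeed $|a|\le\eta+2$ and $|b|\le1+\zeta$. Also $|c|\le\delta$, because $c$ is monotone in slot 3 and constant in the other slots. ∎

## 7. The extended Kalman filter

We return to the setting of [1]. For positive definite matrices $W$ and $P(0)$, the EKF is

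$$\dot{\hat x}=f(t,\hat x,u)+PH^\top\big(y-h(t,\hat x,u)\big),\qquad\dot P=AP+PA^\top+W-PH^\top HP,$$

where $A=f_x(t,\hat x,u)$ and $H=h_x(t,\hat x,u)$.

**Proposition 9.** *Let (1) be Lipschitz and exponentially detectable. Assume that $f_x$ and $h_x$ exist and are Lipschitz in $x$, uniformly in $(t,u)$. Then for every $W>0$ and $P(0)>0$, the EKF converges exponentially whenever its initial error is small enough. The constants are uniform over inputs and trajectories.*

The triangular systems of [1] satisfy (D), because they have a high-gain observer [9] satisfying (3). Lipschitz systems that satisfy the condition of [2] also satisfy (D), since that condition gives $\frac d{dt}|\Delta x|_2\le-\alpha|\Delta x|_2+C|\Delta y|_2$ for some $\alpha>0$. The proposition therefore covers both classes. Its proof follows the method of [1, 2], with (D) supplying the upper bound on $P$.

*Proof.* Put $\tilde x=x-\hat x$. Differentiate (D) with respect to the initial state. Every solution of the variational equation along $x$ then satisfies

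$$|e(s+T)|\le\tfrac18|e(s)|+K\int_s^{s+T}|h_xe|\,dt .$$

The Jacobians along $\hat x$ differ from those along $x$ by $O(|\tilde x|)$. By Gronwall's inequality, there is $\epsilon_0>0$ with the following property. As long as $|\tilde x|\le\epsilon_0$, every solution of $\dot e=Ae+W^{1/2}\mu$ satisfies

$$|e(s+T)|\le\tfrac14|e(s)|+C\int_s^{s+T}(|He|+|\mu|)\,dt .$$

Iteration and the Cauchy–Schwarz inequality give

$$|e(t)|^2\le C\Big(e(0)^\top P(0)^{-1}e(0)+\int_0^t\big(|He|_2^2+|\mu|_2^2\big)\,ds\Big).$$

Put $Q=P^{-1}$. By the standard linear-quadratic identity used in [1], the minimum of the expression in parentheses subject to $e(t)=\xi$ is $\xi^\top Q(t)\xi$. Hence $Q\ge C^{-1}I$. Testing with the path $e(s)=\exp(s-t)\,\xi$ gives $Q\le CI$. These bounds do not depend on $t$.

Therefore, as long as $|\tilde x|\le\epsilon_0$, the function $V=\tilde x^\top Q\tilde x$ satisfies

$$\dot V=-\tilde x^\top(H^\top H+QWQ)\tilde x+O(|\tilde x|^3)\le-C^{-1}V+CV^{3/2}.$$

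If $V(0)$ is small enough, then $V$ decays exponentially and $|\tilde x|$ never reaches $\epsilon_0$. ∎

For such systems, local observation therefore needs at most the $n+n(n+1)/2$ variables of the EKF. Global observation needs finitely many variables (Theorem 2), but their number is not bounded in terms of $n$ (Theorem 4). Under i-IOSS alone, no finite number need suffice (Theorem 1). We have not tried to optimize the dimension in Theorem 2, and its true dependence on $n$, $K$ and $LT$ remains open.
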